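\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{application}[theorem]{Application}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\small

\title{\bf Complementary sections and a sharp reverse form of the\\ dual Bollob\'{a}s--Thomason inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $K$ be a convex body in $\R^n$ with centroid at the origin. We prove that every subspace $F$ has a
complement $G$ such that
$$|K|\ls |K\cap F|\,|P_{F^{\perp }}(K\cap G)|.$$
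As a consequence, whenever $n=d_1+\cdots +d_r$ there is an orthogonal decomposition $\R^n=F_1\oplus\cdots\oplus F_r$
with $\dim F_i=d_i$ and
$$|K|\ls\prod_{i=1}^r|K\cap F_i|.$$
This reverses the dual Bollob\'{a}s--Thomason inequality for partitions, with the optimal constant. The same
inequality holds for the isotypic decomposition under any group of symmetries of $K$. We also show that a centered body of
volume one has a position in which every $k$-dimensional central section has volume at least $e^{-k}$, and we obtain
Eilenberg's coarea inequality on Finsler manifolds with the $k$-dilation in place of the Lipschitz constant.
\end{abstract}

\section{Introduction}

This article is about upper bounds for the volume of a convex body in terms of its central sections. We write $P_F$ for
the orthogonal projection onto a subspace $F$, and $|A|$ for the volume of $A$ in the appropriate dimension. A convex
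body is \emph{centered} if its centroid is the origin. Subspaces $F_1,\ldots ,F_r$ form a \emph{uniform cover} of $\R^n$
with weights $c_1,\ldots ,c_r>0$ if $I_n=\sum_{i=1}^rc_iP_{F_i}$. For such a cover, projections bound the volume from above:
\begin{equation}\label{eq:BT}|K|\ls\prod_{i=1}^r|P_{F_i}(K)|^{c_i}.\end{equation}
This follows from the geometric Brascamp--Lieb inequality, and for coordinate subspaces it is the theorem of Bollob\'{a}s and
Thomason \cite{BT}. Sections bound the volume from below. Meyer \cite{Meyer} proved this for coordinate hyperplanes, and
Liakopoulos \cite[Theorem 3.2]{Liakopoulos} proved the general case.

\begin{theorem}[Liakopoulos]\label{th:dual-BT}Let $K$ be a convex body in $\R^n$ with $0\in {\rm int}(K)$. If
$F_1,\ldots ,F_r$ form a uniform cover with weights $c_1,\ldots ,c_r$ and $d_i=\dim F_i$, then
\begin{equation}\label{eq:dual-BT}n!\,|K|\gr\prod_{i=1}^r\big (d_i!\,|K\cap F_i|\big )^{c_i}.\end{equation}
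\end{theorem}

For fixed subspaces \eqref{eq:dual-BT} has no converse, as one sees from a long cylinder whose axis lies in none of them. The
reverse problem therefore allows the subspaces to depend on $K$. It was studied for projections by Campi, Gritzmann and
Gronchi \cite{CGG}, and for sections by Feng, Huang and Li \cite{FHL} and by Alonso-Guti\'{e}rrez and Brazitikos \cite{AB}. The last
paper is the closest to ours. It works in the isotropic position, and in view of the solution of the slicing problem
\cite{KL} its reverse inequalities lose a factor exponential in $n$.

We solve the reverse problem, with no loss, for direct sum decompositions. The starting point is an inequality of Spingarn
\cite{Spingarn}: if $K$ is centered then, for every subspace $F$,
\begin{equation}\label{eq:spingarn}|K|\ls |K\cap F|\,|P_{F^{\perp }}(K)|.\end{equation}
Our main result says that in \eqref{eq:spingarn} it is enough to project a single section of $K$, whose dimension is that of $F^{\perp }$.

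\begin{theorem}\label{th:main}Let $K$ be a centered convex body in $\R^n$. For every subspace $F$ with $0<\dim F<n$ there is a subspace
$G$ such that $\R^n=F\oplus G$ and
\begin{equation}\label{eq:main}|K|\ls |K\cap F|\,|P_{F^{\perp }}(K\cap G)|=|(K\cap F)+(K\cap G)|.\end{equation}
If $K$ and $F$ are invariant under a subgroup of $O(n)$, then $G$ can be chosen invariant as well.
\end{theorem}

The constant $1$ is optimal for every $F$, since \eqref{eq:spingarn} is an equality when $K$ is the sum of a body in $F$ and a body in
a complement of $F$. If $K$ is symmetric and $F$ is a line, one can take for $G$ the hyperplane parallel to a supporting hyperplane at an
endpoint of $K\cap F$. Theorem \ref{th:main} is a substitute for this use of the Hahn--Banach theorem when $\dim F>1$, where a projection
of norm one onto $F$ need not exist. It gives the following converse of Theorem \ref{th:dual-BT}.

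\begin{theorem}\label{th:partition}Let $K$ be a centered convex body in $\R^n$ and let $d_1,\ldots ,d_r$ be positive integers with sum $n$.
There is an orthogonal decomposition $\R^n=F_1\oplus\cdots\oplus F_r$ with $\dim F_i=d_i$ such that
\begin{equation}\label{eq:partition}\frac{d_1!\cdots d_r!}{n!}\prod_{i=1}^r|K\cap F_i|\ls |K|\ls\prod_{i=1}^r|K\cap F_i|.\end{equation}
For every choice of $d_1,\ldots ,d_r$, the constant $1$ in the upper bound is best possible.
\end{theorem}

The lower bound is \eqref{eq:dual-BT}. The upper bound is \eqref{eq:BT} with each projection replaced by the corresponding section. When $K$
has symmetries, the decomposition can be prescribed. Two subspaces invariant under a group $\Gamma \subseteq O(n)$ are called \emph{disjoint} if
the only linear map between them that commutes with $\Gamma $ is zero. Distinct isotypic components are an example.

\begin{theorem}\label{th:isotypic}Let $K$ be a centered convex body which is invariant under $\Gamma\subseteq O(n)$, and let
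$\R^n=F_1\oplus\cdots\oplus F_r$, where the $F_i$ are non-zero, $\Gamma $-invariant and pairwise disjoint. Then $|K|\ls\prod_{i=1}^r|K\cap F_i|$.
\end{theorem}

Vaaler \cite{Vaaler} conjectured that, for each $k$, every symmetric convex body of volume one has a volume preserving linear image whose
$k$-dimensional central sections all have volume at least $1$. Ball proved this for $k=1$; see \cite{Ball}. A lower bound $c^k$, with an
unspecified absolute constant $c>0$, follows from Klartag's waist inequality \cite[Theorem 1.3]{Klartag}. Combining Theorems
\ref{th:dual-BT} and \ref{th:main} we get an explicit two-sided estimate, without symmetry and for all $k$ in one position.

\begin{theorem}\label{th:position}Let $K$ be a centered convex body of volume one in $\R^n$. There is $T\in SL(n)$ such that, for every
$1\ls k\ls n-1$ and every $k$-dimensional subspace $F$,
\begin{equation}\label{eq:position}e^{-k}\ls\Big (1-\frac{k}{n}\Big )^{n-k}\ls\frac{(n-k)!}{(n!)^{1-k/n}}\ls |T(K)\cap F|\ls\frac{(n!)^{k/n}}{k!}.\end{equation}
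In particular, $|T(K)|\ls e^n\prod_{i=1}^r|T(K)\cap F_i|^{c_i}$ for every uniform cover with weights $c_i$.
\end{theorem}

In terms of volume radii this is Vaaler's conjecture up to the factor $e$. We do not prove the conjecture itself, and we do not obtain
the constant $1$ for covers other than decompositions.

All these results come from an inequality for two log-concave functions, Theorem \ref{th:functional}. Its proof rests on a matrix estimate from the
recent preprint of Liu, Lu, Sun and Yang on Dar's conjecture \cite{LLSY}, which we quote as Theorem \ref{th:matrix}. We also take from \cite{LLSY} the use
of the minimum of the Laplace transform to handle centering. The new step is a deformation that stretches the two functions into
cylinders in complementary directions. The matrix estimate controls it only when these directions are orthogonal for the covariance of the
current measure. We remove that restriction by maximizing over all shears at each moment.

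Section \ref{sec:functional} contains the functional inequality. The four theorems above, and some applications, are proved in
Section \ref{sec:geometric}. Background on convex bodies can be found in \cite{Schneider}.

\section{A matrix estimate and a functional inequality}\label{sec:functional}

Let $A,B:\R^n\to\R $ be smooth convex functions with bounded Hessians, such that $e^{-A-B}$ is integrable. Let $X$ be a random vector with density
proportional to $e^{-A-B}$. For a linear map $S$ of $\R^n$ put
$$\ell_A(S)=\E\langle\nabla A(X),SX\rangle ,\qquad \ell_B(S)=\E\langle\nabla B(X),SX\rangle .$$
The density of $X$ decays exponentially, so integration by parts gives
\begin{equation}\label{eq:parts}\ell_A(S)+\ell_B(S)=\tr S.\end{equation}
The next result is \cite[Theorem 3.1]{LLSY}, in the equivalent dual form in which it is proved there.

\begin{theorem}[Liu--Lu--Sun--Yang]\label{th:matrix}Let $A$, $B$ and $X$ be as above, and assume that $\E X=0$ and ${\rm Cov}(X)=I_n$. Then,
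for every symmetric matrix $M$,
\begin{equation}\label{eq:matrix}\big (\ell_A(M)-\ell_B(M)\big )^2\ls n\tr (M^2).\end{equation}
\end{theorem}

We only need the case where $M$ is a reflection.

\begin{lemma}\label{lem:reflection}Let $A$, $B$ and $X$ be as above, with $\E X=0$ and ${\rm Cov}(X)=\Sigma $. Let $F$ be a subspace and let $Q$ be
the projection with range $F$ and kernel $\Sigma (F^{\perp })$. Then
$$\ell_A(I_n-Q)+\ell_B(Q)\gr 0.$$
\end{lemma}

\begin{proof}The subspaces $\Sigma^{-1/2}(F)$ and $\Sigma^{1/2}(F^{\perp })$ are orthogonal complements of each other. Hence $Q$ is well defined,
$\Sigma^{-1/2}Q\Sigma^{1/2}$ is an orthogonal projection, and $M=\Sigma^{-1/2}(2Q-I_n)\Sigma^{1/2}$ is symmetric with $M^2=I_n$. Apply
Theorem \ref{th:matrix} to $A\circ\Sigma^{1/2}$, $B\circ\Sigma^{1/2}$ and $\Sigma^{-1/2}X$. By the chain rule we obtain
$\ell_A(2Q-I_n)-\ell_B(2Q-I_n)\ls n$. Using \eqref{eq:parts} with $S=I_n$,
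$$2\ell_A(I_n-Q)+2\ell_B(Q)=n-\big (\ell_A(2Q-I_n)-\ell_B(2Q-I_n)\big )\gr 0.\qedhere $$
\end{proof}

For a subspace $E$ and a log-concave function $f:\R^n\to [0,\infty )$ which is integrable on $E$, define
$$Z_E(f)=\inf_{\xi\in\R^n}\int_Ee^{\langle\xi ,z\rangle }f(z)\,dz,\qquad Z(f)=Z_{\R^n}(f).$$
This quantity is monotone in $f$, and $Z_E(f)\ls\int_Ef$. By Jensen's inequality, equality holds if the restriction of $f$ to $E$ has its
barycenter at the origin. If $\dim F+\dim G=n$, we write $[F,G]$ for the absolute value of the determinant of $P_{F^{\perp }}:G\to F^{\perp }$. Thus
$0\ls [F,G]\ls 1$, and $[F,G]>0$ exactly when $\R^n=F\oplus G$.

Let ${\cal F}_c(\R^n)$ be the class of upper semicontinuous, compactly supported log-concave functions $f:\R^n\to [0,\infty )$ which are positive in a
neighborhood of the origin. Such a function is bounded below by a positive constant on some ball centered at the origin, and
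$\langle\xi ,z\rangle\gr 0$ on at least half of that ball. Therefore $Z_E(f)>0$.

\begin{theorem}\label{th:functional}Let $\Gamma $ be a subgroup of $O(n)$, possibly trivial. Let $f,g\in {\cal F}_c(\R^n)$ and the subspace $F$,
where $0<\dim F<n$, be $\Gamma $-invariant. Then there is a $\Gamma $-invariant subspace $G$ with $\R^n=F\oplus G$ and
\begin{equation}\label{eq:functional}Z(fg)\ls [F,G]\,Z_F(f)\,Z_G(g).\end{equation}
\end{theorem}

We first treat smooth functions.

\begin{lemma}\label{lem:smooth}The conclusion of Theorem \ref{th:functional} holds for $f=e^{-U}$ and $g=e^{-V}$, where $U$ and $V$ are smooth,
$\Gamma $-invariant, and satisfy $aI_n\ls D^2U,\,D^2V\ls bI_n$ for some $0<a\ls b<\infty $.
\end{lemma}

\begin{proof}We write points of $\R^n$ as $z=(x,y)$ with $x\in F$ and $y\in F^{\perp }$. Let ${\cal B}$ be the vector space of linear maps
$\beta :F^{\perp }\to F$ that commute with $\Gamma $. For $t\in\R $, $\beta\in {\cal B}$ and $\xi\in\R^n$ set
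$$H(t,\beta ,\xi )=\log\int_{\R^n}e^{\langle\xi ,z\rangle }f(x,ty)\,g(tx+\beta y,y)\,dz,\qquad \Phi (t,\beta )=\inf_{\xi }H(t,\beta ,\xi ).$$
Then $e^{\Phi (1,0)}=Z(fg)$. At $t=0$ the integral factors into an integral in $x$ and an integral in $y$. The graph
$G_{\beta }=\{(\beta y,y):y\in F^{\perp }\}$ is a $\Gamma $-invariant complement of $F$. The linear functionals on $G_{\beta }$ are the linear functionals
of $y$, and $dy$ is $[F,G_{\beta }]$ times Lebesgue measure on $G_{\beta }$. Hence
$$e^{\Phi (0,\beta )}=[F,G_{\beta }]\,Z_F(f)\,Z_{G_{\beta }}(g),$$
and our task is to prove that
\begin{equation}\label{eq:goal}\Phi (1,0)\ls\max_{\beta\in {\cal B}}\Phi (0,\beta ).\end{equation}

\smallskip

\noindent {\it Step 1: regularity and decay.} There is a constant $C$ such that $U(z),V(z)\gr\frac{a}{4}|z|^2-C$ for all $z$. So
\begin{equation}\label{eq:decay}f(x,ty)\,g(tx+\beta y,y)\ls e^{2C}\exp\Big (-\frac{a}{4}\big (|x|^2+|y|^2+|tx+\beta y|^2\big )\Big ).\end{equation}
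The gradients of $U$ and $V$ grow at most linearly and their Hessians are bounded. By \eqref{eq:decay} we may differentiate twice under the integral
sign, and $H$ is $C^2$. As a function of $\xi $, it tends to $+\infty $ at infinity, and its Hessian is a positive definite covariance matrix. Thus the
infimum is attained at a unique point $\xi (t,\beta )$, which is a $C^1$ function of $(t,\beta )$ by the implicit function theorem. It follows that $\Phi $ is
$C^1$, and its partial derivatives are those of $H$ evaluated at $\xi =\xi (t,\beta )$.

If $0\ls t\ls 1$ then $|x|^2+|tx+\beta y|^2\gr\frac{1}{2}|x|^2+\frac{1}{4}|\beta y|^2$. So \eqref{eq:decay} gives
$$e^{\Phi (t,\beta )}\ls e^{H(t,\beta ,0)}\ls C^{\prime }\det\big (I+\tfrac{1}{4}\beta^{\ast }\beta\big )^{-1/2},$$
where $C^{\prime }$ does not depend on $t$ or $\beta $. In particular,
\begin{equation}\label{eq:coercive}\Phi (t,\beta )\to -\infty\quad\hbox{as }\|\beta\|\to\infty ,\hbox{ uniformly in }t\in [0,1].\end{equation}

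\smallskip

\noindent {\it Step 2: if $t>0$ and $\beta $ maximizes $\Phi (t,\cdot )$ on ${\cal B}$, then $\partial_t\Phi (t,\beta )\ls 0$.}
Put $\xi =\xi (t,\beta )$ and
$$A(z)=U(x,ty),\qquad B(z)=V(tx+\beta y,y)-\langle\xi ,z\rangle .$$
These are smooth convex functions with bounded Hessians. Let $X$ have density proportional to $e^{-A-B}$. Then $\E X=\nabla_{\xi }H=0$, so the linear
term of $B$ contributes nothing to $\ell_B$. Differentiating $H$ in $t$ we find
\begin{equation}\label{eq:dt}t\,\partial_t\Phi (t,\beta )=-\ell_A(P_{F^{\perp }})-\ell_B(P_F).\end{equation}
For $\gamma\in {\cal B}$ let $S_{\gamma }(x,y)=(\gamma y,0)$. The derivative of $V(tx+\beta y,y)$ with respect to $z$ in the direction $S_{\gamma }z$ is
$t$ times its derivative with respect to $\beta $ in the direction $\gamma $. By the maximality of $\beta $,
$$\ell_B(S_{\gamma })=-t\,\frac{d}{ds}\Big |_{s=0}\Phi (t,\beta +s\gamma )=0.$$
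Since $\tr S_{\gamma }=0$, identity \eqref{eq:parts} now shows that
\begin{equation}\label{eq:shears}\ell_A(S_{\gamma })=\ell_B(S_{\gamma })=0\qquad\hbox{for all }\gamma\in {\cal B}.\end{equation}

Because $\beta $ commutes with $\Gamma $, the function $f(x,ty)g(tx+\beta y,y)$ is $\Gamma $-invariant. The minimizer $\xi $ is unique, so it is fixed by
$\Gamma $. Therefore the law of $X$ is $\Gamma $-invariant, and $\Sigma ={\rm Cov}(X)$ commutes with $\Gamma $. Consequently the projection $Q$ of
Lemma \ref{lem:reflection} commutes with $\Gamma $. Since its range is $F$, it has the form $Q=P_F+S_{\gamma }$ with $\gamma\in {\cal B}$. From
\eqref{eq:dt}, \eqref{eq:shears} and Lemma \ref{lem:reflection},
$$t\,\partial_t\Phi (t,\beta )=-\ell_A(I_n-Q)-\ell_B(Q)\ls 0.$$

\smallskip

\noindent {\it Step 3: conclusion.} Let $\delta >0$. By \eqref{eq:coercive}, the function $\Phi (t,\beta )-\delta t$ attains its maximum on
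$[0,1]\times {\cal B}$ at some point $(t_0,\beta_0)$. Then $\beta_0$ maximizes $\Phi (t_0,\cdot )$. If $t_0>0$, comparison with smaller values of $t$ gives
$\partial_t\Phi (t_0,\beta_0)\gr\delta $, which contradicts Step 2. So $t_0=0$, and $\Phi (1,0)-\delta\ls\max_{\beta }\Phi (0,\beta )$. Letting
$\delta\to 0$ we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:functional}]Write $f=e^{-U}$ and $g=e^{-V}$, and suppose that both functions vanish outside the ball $\{|z|\ls R\}$. For
$\epsilon >0$ consider the Moreau envelope
$$U_{\epsilon }(z)=\inf_w\Big (U(w)+\frac{|z-w|^2}{2\epsilon }\Big ).$$
It is finite and $\Gamma $-invariant, and both $U_{\epsilon }$ and $\frac{|z|^2}{2\epsilon }-U_{\epsilon }$ are convex. Moreover,
$U_{\epsilon }(z)\gr\min U+\frac{1}{2\epsilon }(|z|-R)_+^2$. Since $U$ is lower semicontinuous, $U_{\epsilon }$ increases pointwise to $U$ as
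$\epsilon\downarrow 0$. With $N$ a standard Gaussian vector, set
$$\widetilde{U}_{\epsilon }(z)=\E\,U_{\epsilon }(z+\epsilon N)+\frac{\epsilon }{2}|z|^2.$$
This function is smooth and $\Gamma $-invariant, and $\epsilon I_n\ls D^2\widetilde{U}_{\epsilon }\ls (\epsilon +\epsilon^{-1})I_n$. Jensen's inequality for the two
convex functions above gives
$$U_{\epsilon }(z)\ls\widetilde{U}_{\epsilon }(z)\ls U(z)+\frac{\epsilon }{2}(n+|z|^2).$$
Define $V_{\epsilon }$ and $\widetilde{V}_{\epsilon }$ in the same way, and put $f_{\epsilon }=e^{-U_{\epsilon }}$, $g_{\epsilon }=e^{-V_{\epsilon }}$.
Lemma \ref{lem:smooth}, applied to $\widetilde{U}_{\epsilon }$ and $\widetilde{V}_{\epsilon }$, provides $\Gamma $-invariant complements $G_{\epsilon }$ of $F$ with
\begin{equation}\label{eq:approx}e^{-\epsilon (n+R^2)}Z(fg)\ls [F,G_{\epsilon }]\,Z_F(f_{\epsilon })\,Z_{G_{\epsilon }}(g_{\epsilon }).\end{equation}
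Choose $\epsilon_j\downarrow 0$ so that $G_{\epsilon_j}$ converges in the Grassmannian. The limit $G$ is $\Gamma $-invariant, and
$[F,G_{\epsilon_j}]\to [F,G]$. Fix $\xi\in\R^n$ and $\eta >0$. The function $g_{\eta }$ is continuous with Gaussian decay, and $g_{\epsilon_j}\ls g_{\eta }$ for large $j$. Hence
$$\limsup_{j\to\infty }Z_{G_{\epsilon_j}}(g_{\epsilon_j})\ls\lim_{j\to\infty }\int_{G_{\epsilon_j}}e^{\langle\xi ,z\rangle }g_{\eta }(z)\,dz
=\int_Ge^{\langle\xi ,z\rangle }g_{\eta }(z)\,dz.$$
Let $\eta\downarrow 0$, using dominated convergence, and then take the infimum over $\xi $. The upper limit on the left is thus at most $Z_G(g)$. In the same way,
$\limsup_jZ_F(f_{\epsilon_j})\ls Z_F(f)$. Now \eqref{eq:approx} gives \eqref{eq:functional}. Finally, $Z(fg)>0$ forces $[F,G]>0$, so $G$ is a complement of $F$.
\end{proof}

\section{Reverse dual Bollob\'{a}s--Thomason inequality}\label{sec:geometric}

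Let $K$ be a centered convex body in $\R^n$. Its sections need not be centered, so for a non-zero subspace $E$ we work with
$$v(E)=Z_E({\mathbf 1}_K).$$
We have $v(E)\ls |K\cap E|$ and $v(\R^n)=|K|$. If $K$ is symmetric then $v(E)=|K\cap E|$ for every $E$. Since $0\in {\rm int}(K)$, each integral
$\int_{K\cap E}e^{\langle\xi ,z\rangle }dz$ is continuous in $E$. So $v$ is upper semicontinuous on every Grassmannian.

Let $\{0\}\neq F\subsetneq E$ be subspaces. Theorem \ref{th:functional}, applied in $E$ to $f=g={\mathbf 1}_{K\cap E}$, gives a complement $G$ of $F$ in $E$ with
\begin{equation}\label{eq:step}v(E)\ls [F,G]\,v(F)\,v(G)\ls v(F)\,v(G).\end{equation}
If $K$, $E$ and $F$ are invariant under $\Gamma\subseteq O(n)$, then $G$ may be taken $\Gamma $-invariant.

\begin{proof}[Proof of Theorem \ref{th:main}]Take $E=\R^n$ in \eqref{eq:step}. We get $|K|\ls |K\cap F|\cdot [F,G]\,|K\cap G|$, and
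$[F,G]\,|K\cap G|=|P_{F^{\perp }}(K\cap G)|$. The equality in \eqref{eq:main} is Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:partition}]Set $E_1=\R^n$. Suppose that $i<r$ and that $E_i$, of dimension $d_i+\cdots +d_r$, has been defined. Let $F_i$ maximize $v$
among the $d_i$-dimensional subspaces of $E_i$, and put $E_{i+1}=E_i\cap F_i^{\perp }$. By \eqref{eq:step} for the pair $E_{i+1}\subset E_i$, there is a
$d_i$-dimensional subspace $G\subset E_i$ with
$$v(E_i)\ls v(E_{i+1})\,v(G)\ls v(E_{i+1})\,v(F_i).$$
Finally put $F_r=E_r$. Multiplying these inequalities we obtain $|K|\ls\prod_iv(F_i)\ls\prod_i|K\cap F_i|$. The lower bound in \eqref{eq:partition} is
Theorem \ref{th:dual-BT}.

To see that the constant is best possible, consider the boxes $K_L=\prod_{j=1}^n[-L^j/2,L^j/2]$. Let $D={\rm diag}(1,\ldots ,n)$, so that $|K_L|=L^{\tr D}$. For a
subspace $F$ and a set $\sigma\subseteq\{1,\ldots ,n\}$ with $\dim F$ elements, let $p_{\sigma }(F)$ be the absolute value of the determinant of the orthogonal projection from $F$ to
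${\rm span}\{e_j:j\in\sigma\}$, and let $w(\sigma )=\sum_{j\in\sigma }j$. Projecting $K_L\cap F$ we see that
\begin{equation}\label{eq:box}p_{\sigma }(F)\,|K_L\cap F|\ls L^{w(\sigma )}.\end{equation}
By the Cauchy--Binet formula, $\sum_{\sigma }p_{\sigma }(F)^2e^{sw(\sigma )}=\det (P_Fe^{sD}|_F)$. The value and the derivative at $s=0$ give
$$\sum_{\sigma }p_{\sigma }(F)^2=1,\qquad\sum_{\sigma }p_{\sigma }(F)^2w(\sigma )=\tr (P_FD).$$
Let $\sigma (F)$ minimize $w$ among the sets with $p_{\sigma }(F)>0$. Then $w(\sigma (F))\ls\tr (P_FD)$. If $F$ is not a coordinate subspace, the basis exchange property
gives two such sets which differ in exactly one element. They have different weights, so the inequality is strict.

Now let $L\to\infty $ along a sequence, and let $(F_1^L,\ldots ,F_r^L)$ be any orthogonal decompositions with the given dimensions. Passing to a subsequence, we may
assume that they converge to $(F_1,\ldots ,F_r)$. With $\sigma_i=\sigma (F_i)$, inequality \eqref{eq:box} gives, for large $L$,
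$$\frac{1}{|K_L|}\prod_{i=1}^r|K_L\cap F_i^L|\ls L^{\sum_iw(\sigma_i)-\tr D}\prod_{i=1}^rp_{\sigma_i}(F_i^L)^{-1}.$$
Recall that $\sum_i\tr (P_{F_i}D)=\tr D$. If some $F_i$ is not a coordinate subspace, the exponent of $L$ is negative and the right hand side tends to $0$. Otherwise it
tends to $1$. So no constant smaller than $1$ works for all $K_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:isotypic}]Let $E_i=F_i\oplus\cdots\oplus F_r$. For $i<r$, a $\Gamma $-invariant complement of $F_i$ in $E_i$ is the graph of a linear map
$E_{i+1}\to F_i$ that commutes with $\Gamma $. By disjointness this map is zero, so the complement is $E_{i+1}$. Thus \eqref{eq:step} reads $v(E_i)\ls v(F_i)v(E_{i+1})$.
Multiplying over $i$ gives the theorem.
\end{proof}

\begin{application}[extremal sections]\label{appl:extremal}Let $m_k(K)$ and $M_k(K)$ be the smallest and the largest volume of a $k$-dimensional central section of $K$.
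If $K$ is centered, Theorem \ref{th:main} applied to a smallest section gives
$$m_k(K)\,M_{n-k}(K)\gr |K|.$$
If $K$ is symmetric, then \eqref{eq:step}, applied inside a largest section of dimension $k+l\ls n$, shows that
$$M_{k+l}(K)\ls M_k(K)\,M_l(K).$$
For symmetric $K$ the decomposition in Theorem \ref{th:partition} is found greedily, by taking a largest section and passing to its orthogonal complement.
\end{application}

\begin{application}[trigonometric polynomials]\label{appl:trig}Let $\|\cdot\|$ be a translation invariant norm on the real trigonometric polynomials, for instance an $L_p$ norm with
$1\ls p\ls\infty $. For a finite non-empty set $\Lambda $ of positive integers, let $B(\Lambda )$ be its unit ball in ${\rm span}\{\cos jt,\sin jt:j\in\Lambda\}$, with volume taken from the
$L_2$ inner product. Translations act orthogonally, and disjoint sets of frequencies give disjoint invariant subspaces. By Theorem \ref{th:isotypic},
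$$|B(\Lambda\cup\Lambda^{\prime })|\ls |B(\Lambda )|\,|B(\Lambda^{\prime })|\qquad\hbox{whenever }\Lambda\cap\Lambda^{\prime }=\emptyset .$$
The norms of the Fourier projections onto $\Lambda $ and $\Lambda^{\prime }$, which would appear if one used \eqref{eq:BT}, play no role.
\end{application}

For Theorem \ref{th:position} we need a position in which no section is too large. It is supplied by Theorem \ref{th:dual-BT} and John's perturbation argument, in the spirit of Ball's
treatment of shadows \cite{Ball}.

\begin{lemma}\label{lem:john}Let $K$ be a convex body in $\R^n$, $n\gr 2$, with $0\in {\rm int}(K)$. There is $T\in SL(n)$ such that $d!\,|T(K)\cap F|\ls (n!\,|K|)^{d/n}$ for every
subspace $F$ of every dimension $1\ls d\ls n-1$.
\end{lemma}

\begin{proof}Let ${\cal G}$ be the compact space of all proper non-zero subspaces, and write $d_F=\dim F$. For $T\in SL(n)$ and $F\in {\cal G}$ put
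$$\psi (T,F)=\frac{1}{d_F}\log\big (d_F!\,|T(K\cap F)|\big ),\qquad \omega (T)=\max_{F\in {\cal G}}\psi (T,F).$$
The sets $T(K\cap F)$ are exactly the proper central sections of $T(K)$. Both functions are continuous. By looking at lines we see that $\omega (T)\to\infty $ as $\|T\|\to\infty $. So
$\omega $ attains its minimum, and after replacing $K$ by a linear image we may assume that it does so at $I_n$. Let ${\cal C}$ be the compact set of those $F$ for which
$\psi (I_n,F)=\omega (I_n)$.

We claim that $I_n/n$ lies in the convex hull of $\{P_F/d_F:F\in {\cal C}\}$. All these matrices have trace one. If the claim fails, separation therefore gives a symmetric $S$ with
$\tr S=0$, and $\eta >0$, such that $\tr (P_FS)/d_F<-\eta $ on ${\cal C}$, and hence on an open neighborhood of ${\cal C}$. Outside this neighborhood $\psi (I_n,\cdot )$ is bounded away
from $\omega (I_n)$. Since
$$\psi (e^{\epsilon S},F)=\psi (I_n,F)+\epsilon\,\frac{\tr (P_FS)}{d_F}+O(\epsilon^2)$$
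uniformly in $F$, we get $\omega (e^{\epsilon S})<\omega (I_n)$ for small $\epsilon >0$. This contradiction proves the claim.

Thus some $F_1,\ldots ,F_r\in {\cal C}$ form a uniform cover with weights $c_i$, and taking traces gives $\sum_ic_id_{F_i}=n$. By Theorem \ref{th:dual-BT},
$\log (n!\,|K|)\gr\sum_ic_id_{F_i}\,\omega (I_n)=n\,\omega (I_n)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:position}]Take $T$ from Lemma \ref{lem:john}. This gives the upper bound in \eqref{eq:position}. Let $\dim F=k$ and $m=n-k$. The body $T(K)$ is centered and has
volume one, so Theorem \ref{th:main} gives an $m$-dimensional subspace $G$ with
$$|T(K)\cap F|\gr\frac{1}{|T(K)\cap G|}\gr\frac{m!}{(n!)^{m/n}}.$$
It remains to estimate this number. Put $a_j=\frac{1}{j}\log j!$. From $(j+1)^j/j!=\prod_{i=1}^j(1+1/i)^i\ls e^j$ we get
$$a_{j+1}-a_j=\frac{\log (j+1)-a_j}{j+1}\ls\frac{1}{j+1}\ls\log\frac{j+1}{j}.$$
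Hence $a_n-a_m\ls\log (n/m)$, that is, $m!/(n!)^{m/n}\gr (m/n)^m=(1+k/m)^{-m}\gr e^{-k}$. The last assertion of the theorem follows because $\sum_ic_i\dim F_i=n$ for a uniform cover.
\end{proof}

\begin{application}[coarea inequality]\label{appl:coarea}Let ${\cal M}$ be an $n$-dimensional manifold with a continuous field of norms on its tangent spaces, and let $K_x$ be the unit ball at $x$. Write
$\kappa_j$ for the volume of the Euclidean unit ball in $\R^j$. The Busemann--Hausdorff measure $\mu_j$ on a $j$-dimensional $C^1$ submanifold ${\cal N}$ has density
$\kappa_j/|K_x\cap T_x{\cal N}|$ with respect to Euclidean $j$-dimensional measure in any chart. For a $C^1$ map $\varphi :{\cal M}\to\R^k$, where $0<k<n$, the \emph{$k$-dilation} at $x$ is
$${\rm dil}_k\varphi (x)=\frac{1}{\kappa_k}\max_{\dim G=k}|d\varphi_x(K_x\cap G)|,$$
where the volume is Lebesgue measure in $\R^k$. This is the largest factor by which $\varphi $ expands $k$-dimensional measure at $x$. It is at most $\|d\varphi_x\|^k$, and can be much smaller. We claim that, for every Borel set $\Omega $ of
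regular points of $\varphi $,
\begin{equation}\label{eq:coarea}\int_{\R^k}\mu_{n-k}\big (\Omega\cap\varphi^{-1}(y)\big )\,dy\ls\frac{\kappa_k\kappa_{n-k}}{\kappa_n}\int_{\Omega }{\rm dil}_k\varphi\,d\mu_n.\end{equation}
Eilenberg's inequality \cite[2.10.25]{Federer} has the same constant, with ${\rm Lip}(\varphi )^k$ in place of ${\rm dil}_k\varphi $.

Both sides of \eqref{eq:coarea} are countably additive in $\Omega $, so we may work in one chart. Let $F_x=\ker d\varphi_x$ and let $J(x)$ be the Euclidean Jacobian of $\varphi $. By the classical coarea formula, the
left hand side equals
$$\int_{\Omega }\frac{\kappa_{n-k}}{|K_x\cap F_x|}\,J(x)\,dx=\frac{\kappa_{n-k}}{\kappa_n}\int_{\Omega }\frac{J(x)\,|K_x|}{|K_x\cap F_x|}\,d\mu_n(x).$$
By Theorem \ref{th:main}, for each $x\in\Omega $ there is a $k$-dimensional subspace $G$ such that the last integrand is at most
$$J(x)\,|P_{F_x^{\perp }}(K_x\cap G)|=|d\varphi_x(K_x\cap G)|\ls\kappa_k\,{\rm dil}_k\varphi (x).$$
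This proves \eqref{eq:coarea}. Equality holds for the projection of an $\ell_{\infty }$-sum of two normed spaces onto one of its factors.
\end{application}

\footnotesize

\bigskip

\noindent {\bf Keywords:} Sections of convex bodies, reverse dual Loomis--Whitney inequality, log-concave functions, Vaaler's conjecture, coarea inequality.

\smallskip

\noindent {\bf 2020 MSC:} Primary 52A40; Secondary 52A20, 52A21, 52A23, 28A75.

\end{document}
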